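\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rad}{\mathfrak{R}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\fat}{\mathrm{fat}}
\newcommand{\nm}[1]{\|#1\|_{L^{2}}}
\begin{document}
\allowdisplaybreaks
\title{Sharp bounds for vector contraction in the supremum norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how much the Rademacher complexity on $n$ points can grow when $k$ function classes are combined by convex functions that are Lipschitz in the supremum norm. The optimal factor is of order $\sqrt{k\ln k\ln n}$ for $e^{(\ln\ln n)^{3}}\leq k\leq\sqrt{n}$, and it is attained by the maximum. Without convexity, we show that the exponent $3/2$ of the logarithm in the contraction inequality of Foster and Rakhlin cannot be lowered. We also obtain the optimal bound for the fat-shattering dimension of a $k$-fold maximum, which answers a question of Attias and Kontorovich for this aggregation rule.
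\end{abstract}
\maketitle

\section{Introduction}
Suppose that $F$ is a class of functions from a set $\mathcal{X}$ to $\R^{k}$, and let $F_{1},\ldots,F_{k}$ be the classes formed by their coordinates. Given $x_{1},\ldots,x_{n}\in\mathcal{X}$ and $\phi_{1},\ldots,\phi_{n}:\R^{k}\to\R$, consider
\[\Rad(\phi\circ F):=\E\sup_{f\in F}\sum_{i=1}^{n}\epsilon_{i}\phi_{i}(f(x_{i})),\]
where $\epsilon_{1},\ldots,\epsilon_{n}$ are independent uniform signs. How large can this be if every $F_{j}$ is small? We measure a real valued class $H$ by its worst case Rademacher complexity
\[\Rad_{n}(H):=\sup_{z_{1},\ldots,z_{n}\in\mathcal{X}}\E\sup_{h\in H}\sum_{i=1}^{n}\epsilon_{i}h(z_{i}).\]
For $k=1$ and 1-Lipschitz $\phi_{i}$, the contraction principle \cite{LT} says that nothing is lost. For $\phi_{i}$ that are 1-Lipschitz in the Euclidean norm, Maurer \cite{MaurerVector} showed that the loss is at most $\sqrt{2}\,k$. However, the maximum, the multiclass logistic loss and the multiclass hinge loss are Lipschitz in the supremum norm, and for such functions the loss is much smaller. This is the basis of generalization bounds for classification with many labels and for clustering (see \cite{Lei, AK}). All three examples are also convex.

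\subsection{Rademacher complexity}
\begin{problem}\label{prob1}
Find the smallest $K=K(n,k)$ such that
\begin{equation}\label{contraction}
\Rad(\phi\circ F)\leq K\max_{j\leq k}\Rad_{n}(F_{j})
\end{equation}
for all $F$, all $x_{1},\ldots,x_{n}$ and all $\phi_{i}$ that are 1-Lipschitz in $\|\,\|_{\infty}$. Do the same for convex $\phi_{i}$, and in particular for the maximum.
\end{problem}
Here is what was known.
\begin{enumerate}
\item Maurer's inequality gives $K\leq\sqrt{2}\,k$.
\item Foster and Rakhlin \cite[Theorem 1]{FR} proved $K\leq C_{\delta}\sqrt{k}\,(\ln n)^{3/2+\delta}$ for every $\delta>0$, using the entropy estimate of Rudelson and Vershynin \cite{RV}. (The argument of their logarithm is at most $C\sqrt{n}$ once the class is centered.)
\item For the maximum of $k$ linear functionals on a Euclidean ball, Zhivotovskiy, following Appert and Catoni \cite{AC}, obtained the factor $C\sqrt{k\ln k}\,\ln(n/k)$; see \cite{AK}.
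\item Unions of $k$ sets from a VC class \cite{EA} show that a factor of order $\sqrt{k\ln k}$ can occur.
\end{enumerate}
These results leave open whether $n$ has to appear in a bound of order close to $\sqrt{k}$, and if so, with which power of $\ln n$. Our main result is the following upper bound. It holds for arbitrary classes.
\begin{theorem}\label{mainupper}
Let $n\geq3$. Suppose that $\phi_{1},\ldots,\phi_{n}:\R^{k}\to\R$ are convex and 1-Lipschitz in $\|\,\|_{\infty}$. Then
\[\Rad(\phi\circ F)\leq C\sqrt{\ln n}\,\sqrt{\ln(2k)+(\ln\ln n)^{3}}\,\Big(\sum_{j=1}^{k}\Rad_{n}(F_{j})^{2}\Big)^{\frac12},\]
where $C$ is a universal constant.
\end{theorem}
The next result shows that both logarithms are needed, and that convexity is needed as well.
\begin{theorem}\label{mainlower}
There are universal constants $c,C,n_{0}>0$ with the following property. Let $n\geq n_{0}$ and $e^{(\ln\ln n)^{3}}\leq k\leq\sqrt{n}$. Each of the following holds for some $x_{1},\ldots,x_{n}$ and some finite class $F=F_{1}\times\cdots\times F_{k}$ with $\max_{j}\Rad_{n}(F_{j})\leq C\sqrt{n}$.
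\begin{enumerate}
\item[(i)] If every $\phi_{i}$ is the maximum, then $\Rad(\phi\circ F)\geq c\sqrt{nk\ln k\ln n}$.
\item[(ii)] If every $\phi_{i}$ equals a certain function that is 1-Lipschitz in $\|\,\|_{\infty}$, then $\Rad(\phi\circ F)\geq c\sqrt{nk\ln k}\,\ln n$.
\end{enumerate}
\end{theorem}
\begin{corollary}\label{maincor}
Let $n\geq n_{0}$.
\begin{enumerate}
\item[(i)] For convex $\phi_{i}$ and $e^{(\ln\ln n)^{3}}\leq k\leq\sqrt{n}$, the smallest $K$ in (\ref{contraction}) is $\sqrt{k\ln k\ln n}$, up to universal constants.
\item[(ii)] Let $\kappa(n)$ be the smallest number for which (\ref{contraction}) holds with $K=\kappa(n)\sqrt{k}$ for all $k$. For convex $\phi_{i}$, we have $c\ln n\leq\kappa(n)\leq C\ln n$. For general $\phi_{i}$, we have $\kappa(n)\geq c(\ln n)^{3/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The lower bounds come from Theorem \ref{mainlower}, with $k=\lfloor\sqrt{n}\rfloor$ in (ii). The upper bounds come from Theorem \ref{mainupper} when $k\leq n$. Repeating one point $n$ times shows that $|h(x)-h'(x)|\leq C\Rad_{n}(F_{j})/\sqrt{n}$ for $h,h'\in F_{j}$. Hence $K\leq C\sqrt{n}$ always, which covers $k>n$.
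\end{proof}
Thus the optimal power of $\ln n$ in a bound of the Foster--Rakhlin form is $1$ for convex functions and $3/2$ in general.
\begin{remark}
We do not determine $K$ for $k$ outside the range in Corollary \ref{maincor}(i). In the nonconvex case, we do not decide whether $\delta=0$ is allowed in the bound of \cite{FR}.
\end{remark}
The proof of Theorem \ref{mainupper} is built on the idea that Boedihardjo \cite{Boe} used for max-sliced Wasserstein distances. There, a Gaussian process indexed by pairs (Lipschitz function, linear functional) is split in two. Only the nonlinear component is paid for by entropy, while the linear component is paid for by the expected norm of a Gaussian sum. (Maurer's chain rule \cite{MaurerChain} is an earlier result of this kind.) In Problem \ref{prob1} the functions $\phi_{i}$ are fixed, so there is no such pair to begin with. We create one at every scale by replacing the $\phi_{i}$ with affine minorants that depend on a small amount of information about $f$. The choice of the minorants is the nonlinear component. The linear component involves only the changes of their slopes from one scale to the next, and these changes are square summable.

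\subsection{Fat-shattering dimension}
Let $\gamma>0$. A real valued class $H$ $\gamma$-shatters $z_{1},\ldots,z_{n}$ if there are $r_{1},\ldots,r_{n}\in\R$ such that for every $\sigma\in\{\pm1\}^{n}$, some $h\in H$ satisfies $\sigma_{i}(h(z_{i})-r_{i})\geq\gamma$ for all $i$. The supremum of such $n$ is $\fat_{\gamma}(H)$. Let $F_{\max}=\{\max_{j}h_{j}:\,h_{j}\in F_{j}\}$. The single scale counterpart of Problem \ref{prob1} for the maximum is the following.
\begin{problem}\label{prob2}
Is $\fat_{\gamma}(F_{\max})\leq CD\ln(ek)$, where $D=\sum_{j}\fat_{\gamma}(F_{j})$?
\end{problem}
Such a bound was stated in \cite{AKM}. Attias and Kontorovich \cite{AK} pointed out that its proof was incorrect, and posed the bound as an open problem, which they expected to have a positive answer at least for the maximum. They proved $\fat_{\gamma}(F_{\max})\leq25D\ln^{2}(90D)$. For bounded classes, they also proved a bound with the power $1+\delta$ of a logarithm, in which the dimensions of the $F_{j}$ are taken at the smaller scale $c\delta\gamma$.
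\begin{theorem}\label{mainfat}
For all real valued classes $F_{1},\ldots,F_{k}$ and all $\gamma>0$,
\[\fat_{\gamma}(F_{\max})\leq C\ln(ek)\sum_{j=1}^{k}\fat_{\gamma}(F_{j}),\]
where $C$ is a universal constant.
\end{theorem}
The factor $\ln(ek)$ is needed already for Boolean classes \cite{EA}. Theorem \ref{mainfat} also shows that no analogue of the factor $\sqrt{\ln n}$ in Theorem \ref{mainlower}(i) appears at a single scale.

\subsection{Some definitions}\label{defsection}
The letters $c,C$ stand for positive universal constants, and $[m]=\{1,\ldots,m\}$. The Euclidean norm of a vector and the Frobenius norm of a matrix are both written $\|\,\|_{2}$. For a random vector or matrix, $\nm{\xi}=(\E\|\xi\|_{2}^{2})^{\frac12}$. The $i$th row of a matrix $u$ is $u_{i}$. We write $\KL$ for relative entropy and $I$ for mutual information.

{\bf Affine maps:} If $A=(A_{1},\ldots,A_{n})$ is a tuple of affine functions on $\R^{k}$ and $f\in\R^{n\times k}$, then $A(f)=(A_{i}(f_{i}))_{i}\in\R^{n}$, and $\nabla A$ is the matrix with rows $\nabla A_{i}$.

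{\bf Messages:} Let $f$ be a random element of a finite set. A message is a countably valued random variable $W$ generated from $f$ and fresh randomness. Its cost is $I(f;W)$. To extend $W$ is to append a variable $V$ generated from $(f,W)$ and fresh randomness. This adds $I(f;V|W)$ to the cost. We have
\begin{equation}\label{infobound}
I(f;V|W)\leq\E\,\KL\big(\mathrm{law}(V|f,W)\,\|\,Q\big)
\end{equation}
for every random probability measure $Q$ that is conditionally independent of $f$ given $W$. A replica is a variable $f'$ drawn afresh from $\mathrm{law}(f|W)$. Appending it costs nothing, and $(f,f',W)$ has the same law as $(f',f,W)$.

\subsection{Organization of this paper}
Section 2 contains the proof of Theorem \ref{mainupper}, which is deduced from the more general Theorem \ref{general}. The examples for Theorem \ref{mainlower} are constructed in Section 3. Theorem \ref{mainfat} is proved in Section 4. These three sections can be read independently.

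\section{Upper bound for convex functions}
Throughout this section, $n\geq3$ and $k\geq2$, except in the proof of Theorem \ref{mainupper}, where $k\geq 1$. Let $T\subset\R^{n\times k}$ be finite and let
\[|u|_{T}=\max_{h,h'\in T}\langle u,h-h'\rangle\quad\text{for }u\in\R^{n\times k}.\]
We assume that every random matrix $\xi$ with independent centered rows satisfies
\begin{equation}\label{type}
\E|\xi|_{T}\leq\nm{\xi}.
\end{equation}
In particular, $|h_{ij}-h'_{ij}|\leq1$ for $h,h'\in T$. For $i\in[n]$, let $\mathcal{A}_{i}$ be a nonempty compact convex set of affine functions on $\R^{k}$ whose gradients are probability vectors. Let $\phi_{i}(v)=\max_{\lambda\in\mathcal{A}_{i}}\lambda(v)$ and $\phi(h)=(\phi_{i}(h_{i}))_{i}$. Elements of $\mathcal{A}_{1}\times\cdots\times\mathcal{A}_{n}$ are called minorants.
\begin{theorem}\label{general}
If $g$ is a standard Gaussian vector in $\R^{n}$, then
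\[\E\max_{h\in T}\langle g,\phi(h)\rangle\leq C\sqrt{n\ln n}\,\sqrt{\ln k+(\ln\ln n)^{3}}.\]
\end{theorem}
Let $f=f(g)\in T$ attain the maximum and let $y=\phi(f)$. For each $s$, we construct a message of cost $O(4^{s})$ that determines a minorant $b_{s}$ with $b_{s}(f)$ close to $y$. We then chain along the $b_{s}$, measuring entropy by mutual information as in \cite{AAV}. Lemma \ref{split} separates the two components of each link of the chain. Lemmas \ref{smooth} and \ref{poisson} show that regularized slopes of the $\phi_{i}$ are cheap to transmit. Lemmas \ref{step} and \ref{iterate} use this to improve a given minorant.

\begin{lemma}\label{split}
Let $A$ be a tuple of affine functions determined by a message $W$, with bounded coefficients.
\begin{enumerate}
\item[(i)] $\E\langle g,A(f)\rangle\leq\nm{\nabla A}+\sqrt{2I(f;W)}\,\nm{A(f)}$.
\item[(ii)] For every $\delta>0$, there is an extension of $W$, of additional cost at most $2\nm{\nabla A}^{2}/\delta^{2}$, that determines a vector $\widehat{A}$ with $\nm{A(f)-\widehat{A}}\leq\delta$.
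\end{enumerate}
\end{lemma}
Part (i) is the form of the splitting in \cite{Boe} that we need. The tool there is the majorizing measure theorem. For our averaged version, it is shorter to use the following inequality of McMullen \cite{McMullen} and Vitale \cite{Vitale}: for every finite $X\subset\R^{n}$,
\begin{equation}\label{wills}
\ln\E\exp\max_{x\in X}\big(\langle g,x\rangle-\tfrac12\|x\|_{2}^{2}\big)\leq\E\max_{x\in X}\langle g,x\rangle.
\end{equation}
Its interpretation as a coding bound, used in (ii), appears in \cite{Mourtada}.
\begin{proof}
Let $\theta>0$, let $\mu$ be the law of $g$, and put
\[H(z)=\max_{h\in T}\big(\theta\langle z,A(h)\rangle-\tfrac{\theta^{2}}{2}\|A(h)\|_{2}^{2}\big).\]
For each value of $W$, (\ref{wills}) and (\ref{type}) give $\ln\int e^{H}d\mu\leq\theta\|\nabla A\|_{2}$.

(i) Apply the Donsker--Varadhan inequality to $\mathrm{law}(g|W)$ and average over $W$. Since $I(g;W)\leq I(f;W)$, we get
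\[\theta\,\E\langle g,A(f)\rangle-\tfrac{\theta^{2}}{2}\nm{A(f)}^{2}\leq\E H(g)\leq I(f;W)+\theta\nm{\nabla A}.\]
Divide by $\theta$ and optimize.

(ii) We may assume $\nm{\nabla A}>0$. Let $Y=\theta A(f)+\widetilde{g}$, where $\widetilde{g}$ is a fresh standard Gaussian vector. Append a minimizer $\widehat{f}\in T$ of $\|Y-\theta A(\widehat{f})\|_{2}$, and let $\widehat{A}=A(\widehat{f})$. Then
\[\theta\|\widehat{A}-A(f)\|_{2}^{2}\leq2\langle\widetilde{g},\widehat{A}-A(f)\rangle\leq2|(\widetilde{g}_{i}\nabla A_{i})_{i}|_{T},\]
so $\nm{\widehat{A}-A(f)}^{2}\leq2\nm{\nabla A}/\theta$. Given $(f,W)$, the density of $Y$ with respect to $\mu$ is at most $e^{H}$. By data processing and (\ref{infobound}), with $Q$ proportional to $e^{H}\mu$, the cost is at most $\theta\nm{\nabla A}$. Take $\theta=2\nm{\nabla A}/\delta^{2}$.
\end{proof}

Next we regularize the tangents of $\phi_{i}$, in the manner of \cite{Nesterov}. For a probability vector $q\in\R^{k}$, let
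\[\Omega(q)=\ln k+\sum_{j=1}^{k}q_{j}\ln q_{j}+(\ln k)\|q\|_{2}^{2}\in[0,2\ln k].\]
For $\beta>0$ and $v\in\R^{k}$, let $\lambda_{i}^{\beta}[v]$ maximize $\beta\lambda(v)-\Omega(\nabla\lambda)$ over $\lambda\in\mathcal{A}_{i}$. Denote its gradient by $q_{i}^{\beta}[v]$, and let
\[D_{i}^{\beta}[v]=\phi_{i}(v)-\lambda_{i}^{\beta}[v](v)\geq0,\qquad\omega_{i}^{\beta}[v]=\Omega(q_{i}^{\beta}[v]).\]
Telescoping along such a path of optimizers is borrowed from van Handel's interpolation method \cite{vH}.
\begin{lemma}\label{smooth}
Fix $i$ and omit it from the notation.
\begin{enumerate}
\item[(i)] If $q=q^{\beta}[v]$ and $q'=q^{\beta}[v']$, then
\[\KL(q\|q')+\|q-q'\|_{2}^{2}\leq\beta\langle q-q',v-v'\rangle.\]
\item[(ii)] For fixed $v$ and $\beta<\beta'$, we have $D^{\beta'}\leq D^{\beta}\leq(2\ln k)/\beta$ and
\[\beta(D^{\beta}-D^{\beta'})+(\ln k)\|q^{\beta'}-q^{\beta}\|_{2}^{2}\leq\omega^{\beta'}-\omega^{\beta}.\]
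\item[(iii)] For fixed $v$, we have $\sum_{m\in\mathbb{Z}}2^{m}D^{2^{m}}\leq4\ln k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\lambda^{\beta}[v]$ and $\lambda'\in\mathcal{A}$ have gradients $q$ and $q'$. The derivative of the objective at $\lambda$ in the direction of $\lambda'$ is at most $0$. This forces $q'_{j}=0$ whenever $q_{j}=0$, and it gives
\begin{equation}\label{threepoint}
\KL(q'\|q)+(\ln k)\|q'-q\|_{2}^{2}\leq\beta(\lambda-\lambda')(v)+\Omega(q')-\Omega(q).
\end{equation}
For (i), add (\ref{threepoint}) to its counterpart at $v'$, and use $2\ln k\geq1$.

For (ii), taking $\lambda'$ with $\lambda'(v)=\phi(v)$ gives $\beta D^{\beta}\leq2\ln k$. Taking $\lambda'=\lambda^{\beta'}[v]$ gives the displayed inequality. Optimality at $\beta'$ gives $\omega^{\beta'}-\omega^{\beta}\leq\beta'(D^{\beta}-D^{\beta'})$. The last two inequalities imply $D^{\beta'}\leq D^{\beta}$.

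For (iii), write $D^{2^{m}}=\sum_{l\geq m}(D^{2^{l}}-D^{2^{l+1}})$. The sum becomes $2\sum_{l}2^{l}(D^{2^{l}}-D^{2^{l+1}})$, which is at most $4\ln k$ by (ii).
\end{proof}

The next lemma is a version of Maurey's empirical method \cite{Pisier}. A direct count would charge $\ln k$ for every sampled coordinate. We avoid this charge because, by Lemma \ref{smooth}(i), the information in a new sample is controlled by the current error.
\begin{lemma}\label{poisson}
Let $w_{i}\geq0$ and $\beta_{i}>0$ be determined by a message $W$, with $\E\sum_{i}w_{i}<\infty$ and $M:=\E\sum_{i}w_{i}\beta_{i}<\infty$. Let $u$ have rows $w_{i}q_{i}^{\beta_{i}}[f_{i}]$. For every $\eta>0$, there is an extension of $W$, of additional cost at most $5M/\eta$, that determines a matrix $\widehat{u}$ with $\E|u-\widehat{u}|_{T}\leq\eta$.
\end{lemma}
\begin{proof}
Assume $M>0$. Let $N$ be large and $\tau=M/(N\eta^{2})$. Given $(f,W)$, let $V_{1},\ldots,V_{N}$ be independent matrices whose entries are independent Poisson variables with means $\tau u_{ij}/\beta_{i}$. Let $\widehat{u}^{(m)}$ have rows $\frac{\beta_{i}}{m\tau}(V_{1}+\cdots+V_{m})_{i}$. Given $(f,W)$, it has mean $u$, and the variances of its entries add up to $\sum_{i}w_{i}\beta_{i}/(m\tau)$. By (\ref{type}),
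\[\E|u-\widehat{u}^{(m)}|_{T}\leq\sqrt{M/(m\tau)}.\]
So $\widehat{u}=\widehat{u}^{(N)}$ is accurate enough.

Let $f'$ be a replica given $(W,V_{1},\ldots,V_{m})$, and let $u'$ be the corresponding matrix. The rows of $u$ and $u'$ have the same sums. Hence (\ref{infobound}) and Lemma \ref{smooth}(i) bound the cost of $V_{m+1}$ by
\[\tau\,\E\sum_{i}\frac{w_{i}}{\beta_{i}}\KL\big(q_{i}^{\beta_{i}}[f_{i}]\,\|\,q_{i}^{\beta_{i}}[f'_{i}]\big)\leq\tau\,\E\langle u-u',f-f'\rangle\leq\tau\,\E|u-u'|_{T}.\]
For $m=0$, this is at most $2\tau\E\sum_{i}w_{i}$. For $m\geq1$, it is at most $2\tau\E|u-\widehat{u}^{(m)}|_{T}\leq2\sqrt{M\tau/m}$. The total is at most $2\tau\E\sum_{i}w_{i}+4M/\eta$, and $\tau\to0$ as $N\to\infty$.
\end{proof}

Let $L=2^{\ell}$ be the smallest power of two with $L\geq\log_{2}(nk)$. Then $L\geq4$ and $\ln k\leq L$. A \emph{rule} is a vector $\beta\in(0,\infty)^{n}$ that is a function of $f$ and whose entries lie in a fixed set of at most $L^{2}$ numbers. For a rule $\beta$, we write $\lambda^{\beta}$, $q^{\beta}$ and $D^{\beta}$ for the tuples with entries $\lambda_{i}^{\beta_{i}}[f_{i}]$, $q_{i}^{\beta_{i}}[f_{i}]$ and $D_{i}^{\beta_{i}}[f_{i}]$.
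\begin{lemma}\label{step}
Let $\beta$ be a rule and let $b$ be a minorant determined by a message $W$. Suppose that $\delta>0$, $R\geq\sqrt{n}/L^{2}$ and
\[\nm{y-b(f)}\leq\delta,\qquad\nm{D^{\beta}}\leq\delta/64,\qquad\nm{q^{\beta}-\nabla b}\leq R.\]
Then there is an extension of $W$, of additional cost at most
\[C\Big(\frac{\nm{\beta}}{\delta}+\frac{\ell R^{2}}{\delta^{2}}\Big),\]
that determines minorants $\lambda'$ and $b'$ with the following properties: $(\lambda',W)$ has the same law as $(\lambda^{\beta},W)$, each $b'_{i}$ is either $b_{i}$ or $\lambda'_{i}$, and $\nm{y-b'(f)}\leq\delta/2$.
\end{lemma}
\begin{proof}
Let $e=y-b(f)\geq0$ and $a=(e-D^{\beta})_{+}=((\lambda^{\beta}-b)(f))_{+}$. Then $\nm{a}\leq\delta$. Let $u$ have rows $a_{i}(q_{i}^{\beta}-\nabla b_{i})$. We first transmit $u$ approximately, by sampling rows and then applying Lemma \ref{poisson} to the sampled rows.

Round $\|q_{i}^{\beta}-\nabla b_{i}\|_{2}$ up to a positive multiple $\rho_{i}$ of $L^{-2}$. Then $\rho_{i}\leq2$ and $\nm{\rho}\leq2R$. The pairs $(\rho_{i},\beta_{i})$ lie in a fixed set of $2L^{4}$ labels. Put $m=(256R/\delta)^{2}$ and $t=m/(2\delta R)$. Given $(f,W)$, let $N_{i}$ be independent Poisson variables with means $\nu_{i}=ta_{i}\rho_{i}$. Note that
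\[\E\sum_{i}\nu_{i}\leq m,\qquad\E\sum_{i}\nu_{i}^{2}\leq4t^{2}\delta^{2}\leq m^{2}L^{4}/n.\]
Append the array, indexed by rows and labels, that has $N_{i}$ in position $(i,\rho_{i},\beta_{i})$ and zeros elsewhere. In (\ref{infobound}), let $Q$ be the law of an array of independent Poisson variables with mean $\nu_{0}=m/(2L^{4}n)$. Since $\ln x\leq\ln(2L^{8})+x/(2L^{8})$, the cost is at most
\[m+\E\sum_{i}\nu_{i}\ln\frac{\nu_{i}}{\nu_{0}}\leq m\ln(2L^{8})+2m\leq C\ell R^{2}/\delta^{2}.\]
Let $w_{i}=N_{i}/(t\rho_{i})$ and let $\widetilde{u}$ have rows $w_{i}(q_{i}^{\beta}-\nabla b_{i})$. Given $(f,W)$, the variable $w_{i}$ has mean $a_{i}$ and variance $a_{i}/(t\rho_{i})$. By (\ref{type}),
\[\E|u-\widetilde{u}|_{T}\leq\sqrt{\E\langle a,\rho\rangle/t}\leq\sqrt{2\delta R/t}=\delta^{2}/128.\]
The message now determines all $w_{i}$, and it determines $\beta_{i}$ whenever $w_{i}>0$. The other $\beta_{i}$ do not affect $\widetilde{u}$. Apply Lemma \ref{poisson} with $\eta=\delta^{2}/128$ and $M=\E\langle a,\beta\rangle\leq\delta\nm{\beta}$, and subtract the known rows $w_{i}\nabla b_{i}$. At additional cost $C\nm{\beta}/\delta$, we obtain $\widehat{u}$ with $\E|u-\widehat{u}|_{T}\leq\delta^{2}/64$.

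Now append a replica $f'$. Let $\lambda',a',u'$ be the values of $\lambda^{\beta},a,u$ at $(f',W)$, and let $\Delta=(\lambda'-b)(f)$. Then
\[\langle a',\Delta\rangle=\|a'\|_{2}^{2}+\langle u',f-f'\rangle.\]
By symmetry, $\E\langle\widehat{u},f-f'\rangle=0$, so $\E\langle u',f-f'\rangle\geq-\delta^{2}/64$. Since $2\langle a',\Delta\rangle\leq\|a'\|_{2}^{2}+\|\Delta_{+}\|_{2}^{2}$, it follows that
\[\nm{\Delta_{+}}^{2}\geq\nm{a}^{2}-\delta^{2}/32.\]
We have $0\leq\Delta_{+}\leq e$ because $\lambda'$ is a minorant. Also $e_{i}^{2}-a_{i}^{2}\leq2e_{i}D_{i}^{\beta}$. Therefore
\[\nm{e-\Delta_{+}}^{2}\leq\nm{e}^{2}-\nm{\Delta_{+}}^{2}\leq2\delta\nm{D^{\beta}}+\delta^{2}/32\leq\delta^{2}/16.\]
Finally, $\nm{\nabla\lambda'-\nabla b}\leq R$. So Lemma \ref{split}(ii) provides $\widehat{\Delta}$ with $\nm{\Delta-\widehat{\Delta}}\leq\delta/4$ at additional cost $32R^{2}/\delta^{2}$. Let $b'_{i}=\lambda'_{i}$ if $\widehat{\Delta}_{i}>0$, and $b'_{i}=b_{i}$ otherwise. Then $0\leq y-b'(f)\leq e-\Delta_{+}+|\Delta-\widehat{\Delta}|$ in every coordinate, and so $\nm{y-b'(f)}\leq\delta/2$.
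\end{proof}

\begin{lemma}\label{iterate}
Let $\beta$ be a rule and let $b$ be a minorant determined by a message $W$. Suppose that $J\in\mathbb{N}$, $\delta>0$, $R\geq\sqrt{n}/L^{2}$ and
\[\nm{y-b(f)}\leq2^{J}\delta,\qquad\nm{D^{\beta}}\leq\delta/64,\qquad\nm{q^{\beta}-\nabla b}\leq R.\]
Then an extension of additional cost at most $C(\nm{\beta}/\delta+J\ell R^{2}/\delta^{2})$ determines a minorant $b'$ with $\nm{y-b'(f)}\leq\delta$ and $\nm{\nabla b'-\nabla b}\leq\sqrt{J}R$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{step} with accuracies $2^{J}\delta,\ldots,2\delta$ and with $2\sqrt{J}R$ in place of $R$, obtaining $b^{(0)}=b,b^{(1)},\ldots,b^{(J)}=b'$. Each $b_{i}^{(j)}$ is $b_{i}^{(j-1)}$ or $\lambda'_{i}$, and $(\nabla\lambda',\nabla b)$ has the law of $(q^{\beta},\nabla b)$. By induction, $\nm{\nabla b^{(j)}-\nabla b}^{2}\leq jR^{2}$, which also justifies the next application. The costs form two geometric series.
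\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $S$ be the smallest integer with $4^{S}\geq n$. Then $S+1\leq L$. For $0\leq s\leq S$, let $\alpha_{s}=2^{s}/L^{2}$, which we also regard as a constant rule. Let $\beta_{s,i}$ be the smallest power of two $\beta\geq\alpha_{s}$ with $D_{i}^{\beta}[f_{i}]\leq4^{-s}\beta$. By Lemma \ref{smooth}(ii), $\beta_{s,i}\leq2^{s}L$. So there are $3\ell+1\leq L^{2}$ possible values, and $\beta_{s}=(\beta_{s,i})_{i}$ is a rule. Put
\[B_{s}=2^{-s}\nm{\beta_{s}},\quad R_{s}=\nm{q^{\beta_{s}}-q^{\alpha_{s}}}+\sqrt{n/L},\quad\delta_{s}=2^{-s}(64B_{s}+\ell R_{s}).\]
Then $\nm{D^{\beta_{s}}}\leq\delta_{s}/64$. We claim that
\begin{equation}\label{sums}
\sum_{s=0}^{S}B_{s}^{2}\leq Cn\ln k,\qquad\sum_{s=0}^{S}R_{s}^{2}\leq Cn\ell,\qquad\sum_{s=1}^{S}\nm{q^{\alpha_{s}}-q^{\alpha_{s-1}}}^{2}\leq2n.
\end{equation}
Fix $i$ and $f$. If $\beta_{s,i}=2\beta>\alpha_{s}$, then $4^{-s}<D_{i}^{\beta}/\beta$. For a given $\beta$, such $s$ contribute at most $\frac{16}{3}\beta D_{i}^{\beta}$ to $\sum_{s}4^{-s}\beta_{s,i}^{2}$. The $s$ with $\beta_{s,i}=\alpha_{s}$ contribute at most $1$ in total. So Lemma \ref{smooth}(iii) gives the first bound. By Lemma \ref{smooth}(ii),
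\[(\ln k)\|q_{i}^{\beta_{s}}-q_{i}^{\alpha_{s}}\|_{2}^{2}\leq\omega_{i}^{2^{s+\ell}}-\omega_{i}^{2^{s-2\ell}}.\]
Since $\omega_{i}^{\beta}\in[0,2\ln k]$ is nondecreasing in $\beta$, the right hand sides add up to at most $6\ell\ln k$. This gives the second bound, and the third follows in the same way.

Next we show that for each $s$, there is a message $W_{s}$ of cost at most $C4^{s}$ that determines a minorant $b_{s}$ with
\begin{equation}\label{level}
\nm{y-b_{s}(f)}\leq\delta_{s},\qquad\nm{\nabla b_{s}-q^{\alpha_{s}}}\leq C\sqrt{\ell}\,R_{s}.
\end{equation}
Start from the empty message. Apply Lemma \ref{poisson} with $w_{i}=1$, $\beta_{i}=\alpha_{s}$ and $\eta=n/(L^{4}\alpha_{s})$. This costs at most $5\cdot4^{s}$. Append a replica $f'$ and let $b_{i}=\lambda_{i}^{\alpha_{s}}[f'_{i}]$. By Lemma \ref{smooth}(i),
\[\nm{q^{\alpha_{s}}-\nabla b}^{2}\leq2\alpha_{s}\eta=2n/L^{4}.\]
Both $\phi_{i}$ and $b_{i}$ are 1-Lipschitz in $\|\,\|_{\infty}$, so $y_{i}-b_{i}(f_{i})\leq2+(2\ln k)/\alpha_{s}$. Thus Lemma \ref{iterate} applies to the rule $\alpha_{s}$ with
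\[J=L,\qquad\delta=128\sqrt{n}\,L^{3}2^{-s},\qquad R=2\sqrt{n}/L^{2}.\]
At cost $C4^{s}$, it gives $b'$ with
\[\nm{y-b'(f)}\leq128\sqrt{n}\,L^{3}2^{-s}\leq L^{7}\delta_{s}\]
and
\[\nm{\nabla b'-q^{\alpha_{s}}}\leq2(1+\sqrt{L})\sqrt{n}/L^{2}\leq\sqrt{n/L},\]
where we used $L\geq4$. Now apply Lemma \ref{iterate} to $b'$ and the rule $\beta_{s}$, with $J=7\ell$, $\delta=\delta_{s}$ and $R=R_{s}$. The cost is at most $C(2^{s}B_{s}/\delta_{s}+\ell^{2}R_{s}^{2}/\delta_{s}^{2})\leq C4^{s}$, and the resulting minorant satisfies (\ref{level}).

Generate $W_{0},\ldots,W_{S}$ independently given $f$. Then $(W_{s-1},W_{s})$ costs at most $C4^{s}$. Fix $h\in T$, let $b_{-1}$ be the constant map $\phi(h)$, and let $\delta_{-1}=\sqrt{n}\geq\|y-b_{-1}\|_{2}$. By Cauchy--Schwarz, $\E\langle g,y-b_{S}(f)\rangle\leq\sqrt{n}\,\delta_{S}\leq2^{S}\delta_{S}$. By Lemma \ref{split}(i),
\[\E\langle g,(b_{s}-b_{s-1})(f)\rangle\leq\nm{\nabla b_{s}-\nabla b_{s-1}}+C2^{s}(\delta_{s}+\delta_{s-1}).\]
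Add these inequalities, and use $\nm{\nabla b_{0}}\leq\sqrt{n}$, (\ref{level}) and (\ref{sums}). We obtain
\begin{align*}
\E\langle g,y\rangle&\leq C\sqrt{n}+\sum_{s=1}^{S}\nm{q^{\alpha_{s}}-q^{\alpha_{s-1}}}+C\sum_{s=0}^{S}(B_{s}+\ell R_{s})\\
&\leq C\sqrt{n(S+1)}\,\sqrt{\ln k+\ell^{3}}.
\end{align*}
It remains to note that $S+1\leq C\ln n$ and $\ell^{3}\leq C(\ln k+(\ln\ln n)^{3})$.
\end{proof}

To return to function classes, we verify (\ref{type}) by the standard device of repeating points.
\begin{lemma}\label{repeat}
Let $H$ be a finite real valued class and let $\xi_{1},\ldots,\xi_{n}$ be independent and centered. Then
\[\E\max_{h,h'\in H}\sum_{i}\xi_{i}(h(x_{i})-h'(x_{i}))\leq8\sqrt{2}\,\frac{\Rad_{n}(H)}{\sqrt{n}}\,\nm{\xi}.\]
\end{lemma}
\begin{proof}
Let $\|a\|_{2}^{2}=n$. Let $\zeta_{i}$ be a sum of $\lceil a_{i}^{2}\rceil$ uniform signs, with all signs independent. At most $2n$ signs are used, and $\E|\zeta_{i}|\geq|a_{i}|/\sqrt{2}$ by Khintchine's inequality. By the contraction principle and Jensen's inequality,
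\[\E\max_{h}\sum_{i}\epsilon_{i}a_{i}h(x_{i})\leq\sqrt{2}\,\E\max_{h}\sum_{i}\zeta_{i}h(x_{i})\leq2\sqrt{2}\,\Rad_{n}(H).\]
By symmetrization, the quantity in the lemma is at most $4\E\max_{h}\sum_{i}\epsilon_{i}\xi_{i}h(x_{i})$. Condition on $\xi$ and rescale.
\end{proof}
\begin{proof}[Proof of Theorem \ref{mainupper}]
There are finitely many sign patterns, so we may assume that $F$ is finite. We may also assume that $\Gamma:=16(\frac1n\sum_{j}\Rad_{n}(F_{j})^{2})^{\frac12}$ is positive and finite. Let $T\subset\R^{n\times2k}$ consist of the matrices with rows $(f(x_{i}),-f(x_{i}))/\Gamma$, for $f\in F$. Lemma \ref{repeat}, applied to each column, and Cauchy--Schwarz give (\ref{type}).

For $i\in[n]$ and $f\in F$, take a subgradient $p$ of $\phi_{i}$ at $f(x_{i})$. As $\|p\|_{1}\leq1$, we can write $p=p^{+}-p^{-}$ for a probability vector $(p^{+},p^{-})\in\R^{2k}$. Let $\mathcal{A}_{i}$ be the convex hull, over $f\in F$, of the functions
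\[v\mapsto\langle(p^{+},p^{-}),v\rangle+\big(\phi_{i}(f(x_{i}))-\langle p,f(x_{i})\rangle\big)/\Gamma.\]
At the $i$th row of the matrix of any $f\in F$, the maximum over $\mathcal{A}_{i}$ equals $\phi_{i}(f(x_{i}))/\Gamma$. A Rademacher average is at most $\sqrt{\pi/2}$ times the Gaussian one, so Theorem \ref{general}, with $2k$ in place of $k$, finishes the proof.
\end{proof}

\section{Lower bounds}
We construct one class whose members have spikes at about $\ln n$ different heights. The positions of the small spikes encode the positions of the large ones through a list recoverable code, in the sense of \cite{GI}. As a result, a fixed sample can profit from only boundedly many heights (Lemma \ref{small}). A maximum of many copies of the class has access to all positions, and so it profits from every height (Lemma \ref{large}).

Let $n$ be large and let $k$ be as in Theorem \ref{mainlower}. Put
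\[S=\lfloor\tfrac{1}{16}\log_{2}n\rfloor,\quad t_{0}=\lceil\log_{2}S\rceil,\quad d=\lfloor\tfrac{1}{40}\log_{2}k\rfloor,\quad P=4^{d},\]
and $P_{t}=\lceil30S^{4}P^{8\cdot2^{-t}}\rceil$ for $t\in[t_{0}]$. The alphabet $\Sigma=[P]\times[P_{1}]\times\cdots\times[P_{t_{0}}]$ satisfies
\[|\Sigma|\leq P^{9}(31S^{4})^{t_{0}}\leq k^{9/20}e^{C(\ln\ln n)^{2}}\leq\sqrt{k}.\]
A level is an integer $r$ with $S<r\leq2S$. A column is a pair $(r,l)$ with $l\in[4^{r}]$. We consider all sequences $z=(z_{r})_{S<r\leq2S}$ with $z_{r}\in[P]^{4^{r}}$. The prefix $z_{\leq r}$ consists of the entries of $z$ up to level $r$, and it is empty if $r\leq S$.
\begin{lemma}\label{hash}
For every level $r$ and $t\in[t_{0}]$, there is a map $h_{r,t}$ from the set of prefixes $z_{\leq r-t}$ to $[P_{t}]^{4^{r}}$ with the following property. For any sets $\Lambda_{l}\subset[P_{t}]$ of size at most $S$, at most $8S^{2}$ prefixes $p$ satisfy $h_{r,t}(p)_{l}\in\Lambda_{l}$ for at least $2^{-t}4^{r}$ values of $l$.
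\end{lemma}
\begin{proof}
Let $m=4^{r}$ and $\theta=2^{-t}\geq1/(2S)$. Choose the map uniformly at random. It suffices to consider sets of size exactly $S$, and there are at most $P_{t}^{Sm}$ ways to choose them. For fixed sets, the prefixes satisfy the condition independently, each with probability at most
\[\binom{m}{\theta m}(S/P_{t})^{\theta m}\leq(2eS^{2}/P_{t})^{\theta m}\leq P_{t}^{-\theta m/2}.\]
There are at most $P^{2\theta^{2}m}\leq P_{t}^{\theta m/4}$ prefixes. So the property fails with probability at most $P_{t}^{Sm-(8S^{2}+1)\theta m/4}<1$.
\end{proof}
Define the symbols
\[\sigma_{r,l}(z)=\big(z_{r,l},\,h_{r,1}(z_{\leq r-1})_{l},\ldots,h_{r,t_{0}}(z_{\leq r-t_{0}})_{l}\big)\in\Sigma.\]
Let $\mathcal{Y}$ consist of all triples $(r,l,\sigma)$ with $\sigma\in\Sigma$, together with an extra point $*$. Let $\psi_{z}:\mathcal{Y}\to\R$ equal $2^{-r}$ at each point $(r,l,\sigma_{r,l}(z))$ and $0$ elsewhere. Let $\Psi$ be the class of all $\psi_{z}$.
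\begin{lemma}\label{small}
We have $\Rad_{n}(\Psi)\leq C\sqrt{n}$.
\end{lemma}
\begin{proof}
Given a sample of size $n$, add up the signs attached to each point of $\mathcal{Y}$. The resulting vector has independent symmetric entries, and its expected Euclidean norm is at most $\sqrt{n}$. So it suffices to show that
\begin{equation}\label{smalleq}
\E\max_{z}\sum_{v\in\mathcal{Y}}\epsilon_{v}a_{v}\psi_{z}(v)\leq C\quad\text{whenever }\|a\|_{2}=1.
\end{equation}
Call $(r,l,\sigma)$ heavy if $a_{r,l,\sigma}^{2}>\frac1S\sum_{\sigma'}a_{r,l,\sigma'}^{2}$. Each column has at most $S$ heavy points. The function $\psi_{z}$ has one spike in each column, and $\|\psi_{z}\|_{2}=\sqrt{S}$. So by Cauchy--Schwarz, the points that are not heavy contribute at most $1$ to the sum in (\ref{smalleq}).

Let $\theta_{r}(z)$ be the fraction of the spikes of $\psi_{z}$ at level $r$ that sit on heavy points. Let $r^{*}(z)$ be the smallest level with $\sum_{r>r^{*}}\theta_{r}\leq2$. Then $\sum_{r\geq r^{*}}\theta_{r}\leq3$. By Cauchy--Schwarz again, the heavy points at levels $r\geq r^{*}$ contribute at most $\sqrt{3}$.

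Now let $r<r^{*}(z)$. Since
\[\sum_{r<r'\leq2S}2^{-\min(r'-r,t_{0})}\leq2<\sum_{r'>r}\theta_{r'},\]
some level $r'>r$ has $\theta_{r'}\geq2^{-t}$, where $t=\min(r'-r,t_{0})$. Apply Lemma \ref{hash} to $h_{r',t}$, with $\Lambda_{l}$ the set of $[P_{t}]$-components of the heavy points in column $(r',l)$. It leaves at most $8S^{2}$ possibilities for $z_{\leq r'-t}$, and $r'-t\geq r$. Hence $z_{\leq r}$ lies in a set of size at most $8S^{3}$ that depends only on $a$ and $r$. The contribution of the heavy points at level $r$ depends on $z$ only through $z_{\leq r}$, and it is a Rademacher sum of variance at most $4^{-r}$. So the levels below $r^{*}$ add at most $\sum_{r>S}2^{-r}\sqrt{2\ln(8S^{3}+1)}\leq C$ to (\ref{smalleq}).
\end{proof}

\begin{lemma}\label{large}
Let $4|\Sigma|\leq m\leq k$. Let $I_{S+1},\ldots,I_{2S}\subset[n]$ be disjoint sets of size $\lfloor n/S\rfloor$. There are maps $\pi_{1},\ldots,\pi_{m}:[n]\to\mathcal{Y}$ that send each $I_{r}$ to points of level $r$ or to $*$, send all other indices to $*$, and satisfy
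\[\E\max_{z^{1},\ldots,z^{m}}\sum_{i=1}^{n}\epsilon_{i}\max_{j\leq m}\psi_{z^{j}}(\pi_{j}(i))\geq c\sqrt{nSmd}.\]
\end{lemma}
\begin{proof}
For large $n$, we have $S4^{2S}kd\leq n$. So $I_{r}$ contains $4^{r}md$ disjoint cells of a common size $\nu_{r}\geq n/(4S4^{r}md)$. Give $md$ of these cells to each column of level $r$. Write the sum of the $\epsilon_{i}$ over a cell as its absolute value times an independent uniform sign, and call the cell positive or negative accordingly.

We choose the maps at random. Independently for each $j$ and each column $(r,l)$, assign $d$ cells of the column to each $\sigma\in\Sigma$ whose first component is not $P$. Do this uniformly among all assignments in which no cell is used twice. Let $\pi_{j}$ send the indices in the cells of $\sigma$ to $(r,l,\sigma)$, and all unassigned indices to $*$.

Choose $z^{j}$ level by level. Given $z^{j}_{\leq r-1}$, the values $z^{j}_{r,l}=1,\ldots,P-1$ correspond to $P-1$ disjoint groups of $d$ cells. Take the first value whose cells are all positive, and say that $j$ covers these cells. If there is no such value, take $z^{j}_{r,l}=P$, which covers nothing. Then $\max_{j}\psi_{z^{j}}\circ\pi_{j}$ equals $2^{-r}$ on the covered cells of level $r$ and vanishes on the rest of $I_{r}$. No negative cell is covered.

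Fix a column of level $r$. Condition on the signs of all cells and on the assignments at earlier levels. With probability at least $\frac12$, the column has at least $md/2$ positive cells. Assume this, and for a given $j$, reveal its $(P-1)d\leq md/4$ relevant cells one at a time. Each is positive with conditional probability at least $\frac14$. So $j$ covers some group with probability at least $1-(1-4^{-d})^{P-1}\geq\frac12$. By symmetry, it covers a given positive cell with probability at least $1/(2m)$. These events are conditionally independent over $j$, so each positive cell is covered with probability at least $1-e^{-1/2}\geq\frac13$.

Thus the expected number of covered cells in a column is at least $md/12$. Our choices did not involve the absolute values of the cell sums, whose means are at least $\sqrt{\nu_{r}/2}$. So level $r$ contributes at least
\[2^{-r}\cdot4^{r}\cdot\frac{md}{12}\sqrt{\nu_{r}/2}\geq c\sqrt{nmd/S}\]
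in expectation. Sum over the $S$ levels and fix a realization of the maps that is at least as good as the average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlower}]
Let $\mathcal{X}=[n]$ and $x_{i}=i$. By Lemma \ref{small}, $\Rad_{n}(\Psi\circ\pi)\leq C\sqrt{n}$ for every map $\pi:[n]\to\mathcal{Y}$. Part (i) is Lemma \ref{large} with $m=k$ and $F_{j}=\Psi\circ\pi_{j}$.

For (ii), form $S$ groups of $m=\lfloor k/S\rfloor\geq4|\Sigma|$ coordinates, and set the remaining coordinates to zero. Fix $S$ disjoint blocks of size $\lfloor n/S\rfloor$ in $[n]$. Apply Lemma \ref{large} to each group, with a different cyclic shift of the blocks as $I_{S+1},\ldots,I_{2S}$. On a given block, the coordinates of a group take values in $\{0,2^{-r}\}$, and different groups have different $r$.

For a vector $v$ with entries in $\{0\}\cup\{2^{-r}:r\geq1\}$, let $\phi(v)$ be one quarter of the sum of the distinct values of its entries. If $2^{-r}$ is the largest nonzero value that occurs in exactly one of $v$ and $v'$, then $|\phi(v)-\phi(v')|\leq2^{-r-1}\leq\|v-v'\|_{\infty}$. So $\phi$ is 1-Lipschitz in $\|\,\|_{\infty}$, and it extends to $\R^{k}$ with the same constant. On our class, $4\phi$ is the sum of the maxima of the $S$ groups, and the groups are chosen independently. Hence
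\[\Rad(\phi\circ F)\geq\tfrac{c}{4}S\sqrt{nSmd}\geq\tfrac{c}{8}S\sqrt{nkd}.\qedhere\]
\end{proof}

\section{Fat-shattering dimension}
Fix $\gamma>0$, points $x_{1},\ldots,x_{n}$ and thresholds $r_{1},\ldots,r_{n}$. For $A,B\subset[n]$, say that a class $H$ realizes $(A,B)$ if some $h\in H$ has $h(x_{i})\geq r_{i}+\gamma$ on $A$ and $h(x_{i})\leq r_{i}-\gamma$ on $B$. The following lemma is an analogue of the $\varepsilon$-net theorem \cite{HW}. The usual proof of that theorem counts traces on all of $[n]$, which is not possible here because $h$ may take values between the thresholds. We count small subsets of $A$ instead.
\begin{lemma}\label{net}
Suppose that $H$ has $\gamma$-fat-shattering dimension $d\in[n]$ on $\{x_{1},\ldots,x_{n}\}$. Let $B$ be a uniformly random subset of $[n]$. Let $Z$ be the largest size of a set $A$ such that $H$ realizes $(A,B)$, or $0$ if there is none. Then $\E Z\leq Cd\ln(en/d)$.
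\end{lemma}
\begin{proof}
Fix a set $A$ of size $m\geq128d$ and let $p=64d/m\leq\frac12$. Let $U$ and $V$ be independent subsets of $A$, each containing every element independently with probability $p$. By Sauer's lemma, $H$ realizes at most $\sum_{i\leq d}\binom{|E|}{i}$ ordered partitions of a set $E$. Given $U\cup V=E$, each partition of $E$ equals $(U,V)$ with probability at most $2^{-|E|}$, and overlapping pairs are never realized. Since $|U\cup V|$ has law $\mathrm{Bin}(m,2p-p^{2})$,
\[\mathbb{P}(H\text{ realizes }(U,V))\leq\mathbb{P}\big(\mathrm{Bin}(m,p-p^{2}/2)\leq d\big)\leq e^{-4d}.\]
The last step is Chernoff's bound, the mean being at least $32d$. By Markov's inequality, used twice, there is a set $U_{A}\subset A$ with $|U_{A}|\leq128d$ such that $H$ realizes $(U_{A},V)$ with probability at most $e^{-2d}$.

We can couple $\lfloor1/(2p)\rfloor\geq m/(256d)$ independent copies of $V$ so that all of them lie in $B$. Hence $H$ realizes $(U_{A},B)$ with probability at most $e^{-m/128}$. If $Z\geq m$, then this happens for some $A$. The number of distinct sets $U_{A}$ is at most $\sum_{i\leq128d}\binom{n}{i}\leq(en/d)^{128d}$. Therefore
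\[\mathbb{P}(Z\geq m)\leq(en/d)^{128d}e^{-m/128},\]
and the lemma follows by summing this tail bound.
\end{proof}
\begin{proof}[Proof of Theorem \ref{mainfat}]
Suppose that $F_{\max}$ $\gamma$-shatters $x_{1},\ldots,x_{n}$ with thresholds $r_{i}$, where $n\geq1$. Let $d_{j}$ be the $\gamma$-fat-shattering dimension of $F_{j}$ on these points, let $D=\sum_{j}d_{j}$, and let $Z_{j}$ be defined for $F_{j}$ as in Lemma \ref{net}. For every $B$, some $\max_{j}h_{j}$ realizes $([n]\setminus B,B)$. Then every $h_{j}$ is at most $r_{i}-\gamma$ on $B$, and at each $i\notin B$, some $h_{j}$ is at least $r_{i}+\gamma$. So $n-|B|\leq\sum_{j}Z_{j}$.

Taking $B=[n]$ shows that each $F_{j}$ realizes $(\emptyset,[n])$. Hence $Z_{j}=0$ whenever $d_{j}=0$, and in particular $D>0$. By Lemma \ref{net} and Jensen's inequality,
\[\frac{n}{2}\leq C\sum_{j:\,d_{j}>0}d_{j}\ln\frac{en}{d_{j}}\leq CD\ln\frac{enk}{D}.\]
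Solving for $n/D$ gives $n\leq CD\ln(ek)$.
\end{proof}

\end{document}
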